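\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mix}{\operatorname{mix}}

\begin{document}
\title{Sharp Thresholds for Hamilton Cycles in\\ Random Subgraphs of Dirac Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge3$ and let $G$ be a $k$-uniform hypergraph on $n$ vertices with minimum codegree at least $\delta n$, where $\delta>1/2$. We prove that keeping each edge with probability $(1+\e)e/(\delta n)$ leaves a tight Hamilton cycle with high probability. The constant $e/\delta$ is best possible. More generally, for every overlap $\ell\ge2$ and every $G$ above the Dirac threshold, the first moment gives the sharp threshold for Hamilton $\ell$-cycles. If $G$ is dense enough, it suffices that the expected number of cycles tends to infinity. We show that this last statement fails for general Dirac hypergraphs.
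\end{abstract}

\section{Introduction}
P\'osa \cite{Posa} and Koml\'os and Szemer\'edi \cite{KS} located the edge probability at which a random graph becomes Hamiltonian. Krivelevich, Lee and Sudakov \cite{KLS} later showed that its order of magnitude does not change if the edges are sampled from any graph of minimum degree at least $n/2$. For hypergraph cycles whose consecutive edges share at least two vertices, the threshold is now known very precisely when the edges are sampled from the complete hypergraph. Our aim is to find the sharp threshold when they are sampled from an arbitrary hypergraph of large minimum codegree.

Fix integers $k>\ell\ge2$ and put $s=k-\ell$. Throughout, $n$ is a multiple of $s$ and $m=n/s$. Let $G$ be a $k$-uniform hypergraph, or \emph{$k$-graph}, on a set $V$ of $n$ vertices. A \emph{Hamilton $\ell$-cycle} is a set of $m$ edges which are intervals of a cyclic ordering of $V$, each starting $s$ places after the previous one. It is \emph{tight} if $\ell=k-1$. We call $G$ \emph{$\ell$-Hamiltonian} if it has such a cycle, and we write $\Psi(G)$ for the number of them. We write $\delta_d(G)$ for the least number of edges containing a set of $d$ vertices, so that $\delta_{k-1}(G)$ is the minimum codegree.

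Let $G_p$ be obtained by keeping each edge of $G$ independently with probability $p$, and let $X=\Psi(G_p)$. Then $\E(X)=\Psi(G)p^m$, which equals $1$ at
$$p^*(G)=\Psi(G)^{-1/m}.$$
For the complete $k$-graph $K_n^{(k)}$ we write $H^{(k)}_{n,p}$ in place of $G_p$. Let $t$ be the remainder of $k$ modulo $s$ and let $\lambda=t!(s-t)!$. A Hamilton $\ell$-cycle has $2m\lambda^m$ automorphisms, so $p^*(K_n^{(k)})\sim\lambda(e/n)^s$.

Dudek and Frieze showed that the threshold for $H^{(k)}_{n,p}$ has order $n^{-s}$ for all $\ell\ge2$, and they found the constant in the tight case.

\begin{theorem}[Dudek and Frieze \cite{DF}]\label{th:DF}
For $k\ge4$, fixed $\e>0$ and $p\ge(1+\e)e/n$, there is \whp\footnote{That is, with probability tending to $1$ as $n\to\infty$. Such statements refer to an arbitrary sequence of $k$-graphs $G$ satisfying the hypotheses.} a tight Hamilton cycle in $H^{(k)}_{n,p}$.
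\end{theorem}

Narayanan and Schacht \cite{NS} proved that $\lambda(e/n)^s$ is the sharp threshold for all $k>\ell\ge2$. They conjectured the following refinement, which Chin proved along with limit laws for $X$.

\begin{theorem}[Chin \cite{Chin}]\label{th:Chin}
Let $k>\ell\ge2$ and $G=K_n^{(k)}$. If $\E(X)\to\infty$, then $G_p$ is $\ell$-Hamiltonian \whp.
\end{theorem}

Loose cycles, where $\ell=1$, behave differently because of isolated vertices; see \cite{FP,LL}.

We turn to other hosts $G$. Let $\delta_{k,\ell}=1/2$ if $s$ divides $k$, and let $\delta_{k,\ell}=1/(s\lceil k/s\rceil)$ otherwise. By results of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} and of K\"uhn, Mycroft and Osthus \cite{KMO}, the Dirac condition
\begin{equation}\label{eq:dirac}
\delta_{k-1}(G)\ge(\delta_{k,\ell}+\gamma)n\qquad\text{for some fixed }\gamma>0
\end{equation}
forces a Hamilton $\ell$-cycle for large $n$, and $\delta_{k,\ell}$ cannot be lowered.

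\begin{theorem}[Kelly, M\"uyesser and Pokrovskiy \cite{KMP}; Joos, Lang and Sanhueza-Matamala \cite{JLS}]\label{th:KMP}
Let $k>\ell\ge2$. If $G$ satisfies \eqref{eq:dirac} and $pn^s\to\infty$, then $G_p$ is $\ell$-Hamiltonian \whp.
\end{theorem}

To our knowledge, no sharp threshold has been established under \eqref{eq:dirac}. We determine it for each individual host.

\begin{theorem}\label{thm:main}
Fix $\e>0$.
\begin{enumerate}[(i)]
\item Let $k>\ell\ge2$ and let $G$ satisfy \eqref{eq:dirac}. If $p\ge(1+\e)p^*(G)$, then \whp\ $G_p$ is $\ell$-Hamiltonian. If $p\le(1-\e)p^*(G)$, then \whp\ it is not.
\item Let $k>\ell\ge2$ and $\delta_1(G)\ge\left(1-\frac1{12k^2}\right)\binom{n-1}{k-1}$. If $\E(X)\to\infty$, then \whp\ $G_p$ is $\ell$-Hamiltonian.
\item There is $\gamma>0$ such that the following holds for every sufficiently large $k$, with $\ell=k-1$. There are $k$-graphs $G$ with $\delta_{k-1}(G)\ge(1/2+\gamma)n$ and probabilities $p$ for which $\E(X)\ge\exp(n^{1-\e})$, and yet \whp\ $G_p$ has no tight Hamilton cycle.
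\end{enumerate}
\end{theorem}

Part (i) contains Theorem~\ref{th:DF} and the theorem of Narayanan and Schacht. It also sharpens Theorem~\ref{th:KMP}, since \eqref{eq:dirac} implies $p^*(G)=\Theta(n^{-s})$ by \cite{MP}. Part (ii) contains Theorem~\ref{th:Chin}. Part (iii) shows that the conclusion of (ii) is false under the hypothesis of (i).

If $\delta_{k-1}(G)\ge\delta n$ for a fixed $\delta>1/2$, then $\Psi(G)\ge(\delta-o(1))^m\Psi(K_n^{(k)})$. This is due to Ferber, Hardiman and Mond \cite{FHM} for $\ell<k-1$ and to Joos and Xie \cite{JX} for $\ell=k-1$. Part (i) therefore has the following explicit form.

\begin{corollary}\label{cor}
Fix $k>\ell\ge2$, $\delta>1/2$ and $\e>0$. If $\delta_{k-1}(G)\ge\delta n$ and $p\ge(1+\e)\lambda e^s/(\delta n^s)$, then $G_p$ is $\ell$-Hamiltonian \whp. In particular, $p\ge(1+\e)e/(\delta n)$ suffices for a tight Hamilton cycle.
\end{corollary}

The constant is best possible. Indeed, for $\delta<\delta'<1$ a typical $H^{(k)}_{n,\delta'}$ has minimum codegree at least $\delta n$ and at most $n(\delta')^m\Psi(K_n^{(k)})$ Hamilton $\ell$-cycles.

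\begin{remark}
Above the threshold in (i) we have $X=e^{o(n)}\E(X)$ \whp. To see this, fix a small $\eta>0$ and thin $G_p$ to $G_q$, where $q=(1+\eta)p^*(G)$. For every $x>0$, the probability that $G_q$ is $\ell$-Hamiltonian is at most $\Pr(X>x)+x(q/p)^m$. So \whp\ $X>(1+\eta)^{-m}\E(X)/n$. Markov's inequality gives the upper bound.
\end{remark}

As in \cite{DF}, we use the second moment method. The difficulty is that in a general host we cannot count the cycles through a given set of edges. The measures on cycles constructed in \cite{KMP,JLS} get around this by cutting $V$ into pieces of bounded size, as does the counting argument of \cite{MP}, but they lose a constant factor for every vertex. We also use bounded pieces, and we reduce the loss to a factor arbitrarily close to $1$. The main point is that a random piece has, per vertex, almost as large a proportion of Hamiltonian orderings as $G$ itself. For $\ell=2$ the second moment is too large by a constant factor. This was handled by Friedgut's theorem in \cite{NS} and by small subgraph conditioning in \cite{Chin}. We use instead a sprinkling argument that needs no symmetry in the host.

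Section~\ref{sec:main} derives Theorem~\ref{thm:main} from three lemmas, which are proved in Sections~\ref{sec:second} and~\ref{sec:rich}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We assume that $n$ is large. Constants never depend on $n$ or $G$, and logarithms are natural.

An \emph{ordering} is a bijection $\pi:\Z_n\to V$, and the elements of $\Z_n$ are \emph{positions}. The \emph{slots} are the $m$ intervals $\{is+1,\dots,is+k\}$. A \emph{Hamilton ordering} maps every slot to an edge of $G$. The number of Hamilton orderings is
\begin{equation}\label{eq:Z}
Z=2m\lambda^m\Psi(G),
\end{equation}
and we define $\rho\le1$ by $Z=\rho^nn!$.

We use the same language for a set $W$ of $N\equiv\ell\pmod s$ vertices. Its orderings are the bijections $[N]\to W$, and its slots are those contained in $[N]$. An ordering is a \emph{path} if it maps every slot to an edge. The \emph{ends} of an ordering are the sequences of its first $\ell$ and its last $\ell$ vertices.

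Call a probability measure $\nu$ on Hamilton orderings \emph{$Q$-balanced} if, for some constant $K$,
\begin{equation}\label{eq:bal}
\nu(\pi|_I=f)\le K^aQ^{-|I|}e^{-\min\{|I|,\,n-|I|\}/3}
\end{equation}
whenever $I\subseteq\Z_n$ is a union of $a$ intervals and $f:I\to V$. Here $\Z_n$ itself counts as an interval.

\begin{lemma}\label{lem:second}
Suppose that $G$ has a $Q$-balanced measure with $Q=\Theta(n)$, and let $p_0=\lambda Q^{-s}$. If $(p/p_0)^m/n\to\infty$, then $G_p$ is $\ell$-Hamiltonian \whp.
\end{lemma}

The other two lemmas supply balanced measures. Let $\sigma$ be a uniformly random ordering of $V$. A \emph{pattern} of size $|I|$ is an event $\{\sigma|_I=f\}$ with $f$ injective. It \emph{involves} the positions in $I$ and the vertices in $f(I)$. The next statement is a form of the local lemma for permutations of Lu and Sz\'ekely \cite{LS}, with a conclusion of the type given in \cite{HSS}.

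\begin{lemma}\label{lem:local}
Let $\cB$ be a family of patterns of size between $1$ and $N$, and let $\beta\le1/(12N)$. Suppose that for each position and for each vertex, the probabilities of the members of $\cB$ involving it sum to at most $\beta$. Then with positive probability no member of $\cB$ occurs, and for every pattern of size $i$,
$$\Pr(\sigma|_I=f\mid\text{no member of $\cB$ occurs})\le e^{8\beta i}\,\frac{(n-i)!}{n!}.$$
\end{lemma}

A set $W\subseteq V$ of size $N\equiv\ell\pmod s$ is \emph{$\eta$-rich} if, for every choice of disjoint ends in $W$, the proportion of paths among the orderings of $W$ with these ends is at least $(\rho e^{-\eta})^N$.

\begin{lemma}\label{lem:rich}
For all $\gamma,\eta>0$ there is $N_0$ with the following property. Let $N\ge N_0$ with $N\equiv\ell\pmod s$, let $n$ be large in terms of $N$, and let $G$ satisfy \eqref{eq:dirac}. Then for every $v\in V$, a uniformly random $N$-set containing $v$ is $\eta$-rich with probability at least $1-N^{-2}$.
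\end{lemma}

We also need the inequality
\begin{equation}\label{eq:fact}
\frac{(n-i)!}{n!}\le(n!)^{-i/n}e^{-2\min\{i,\,n-i\}/3}\qquad(0\le i\le n).
\end{equation}
To check it, note that $\log\frac{n!}{(n-i)!}-\frac in\log n!$ is concave in $i$ and vanishes at $0$ and $n$. At the integers nearest to $n/2$ it equals $\frac n2\log2+O(\log n)$, and $\log2>2/3$.

\medskip
\textbf{Proof of (i)}:

If $p\le(1-\e)p^*(G)$, then $\E(X)\le(1-\e)^m=o(1)$, which gives the second assertion.

For the first, choose $\eta>0$ with $e^{3\eta s}<1+\e$. Montgomery and Pavez-Sign\'e \cite[Theorem~1.2]{MP} proved that \eqref{eq:dirac} implies $\Psi(G)\ge\exp(n\log n-O(n))$. Hence $\rho$ is bounded below by a positive constant.

Let $L$ be a large constant. Divide the slots into groups of between $L$ and $2L$ consecutive slots, and call the union of a group a \emph{window}. A window $J$ satisfies $L+\ell\le|J|\le2kL$ and $|J|\equiv\ell\pmod s$. Its \emph{interior} $J^\circ$ is obtained by deleting its first $\ell$ and last $\ell$ positions. No other window meets $J^\circ$, and each position lies in at most two windows.

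Let $\cB$ consist of the patterns that map a window onto a set which is not $\eta$-rich. By Lemma~\ref{lem:rich}, those involving a given vertex have total probability at most $\sum_J(|J|/n)L^{-2}\le2L^{-2}$. Those involving a given position also have total probability at most $2L^{-2}$. So Lemma~\ref{lem:local} applies with $N=2kL$ and $\beta=2L^{-2}\le\eta/8$. Thus the uniform measure $\nu_0$ on orderings in which every window has an $\eta$-rich image satisfies
$$\nu_0(\pi|_I=f)\le e^{\eta i}\,\frac{(n-i)!}{n!},\qquad i=|I|.$$

For $\pi$ in the support of $\nu_0$, put $h_J(\pi)=0$ if $\pi|_J$ is not a path. Otherwise let $1/h_J(\pi)$ be the proportion of paths among the orderings of $\pi(J)$ with the same ends as $\pi|_J$. By richness, $h_J\le(\rho e^{-\eta})^{-|J|}$. Define
$$\nu(\pi)=\nu_0(\pi)\prod_Jh_J(\pi).$$
Permuting the vertices in $J^\circ$ changes neither $\nu_0$ nor any $h_{J'}$ with $J'\ne J$, and the average of $h_J$ over these permutations is $1$. Therefore $\nu$ is a probability measure on Hamilton orderings. For the same reason, the factors $h_J$ with $J\cap I=\emptyset$ can be omitted when computing $\nu(\pi|_I=f)$.

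Let $I$ be a union of $a$ intervals. Deleting the last $\ell$ positions of each window makes the windows disjoint, so those meeting $I$ have total size at most $(1+\ell/L)(i+4kLa)$. Take $L$ so large that $(\rho e^{-\eta})^{-\ell/L}\le e^\eta$. Then, for a constant $K$,
$$\nu(\pi|_I=f)\le K^a(\rho e^{-3\eta})^{-i}\,\frac{(n-i)!}{n!}.$$
By \eqref{eq:fact}, $\nu$ is $Q$-balanced with $Q=e^{-3\eta}Z^{1/n}=\Theta(n)$. By \eqref{eq:Z}, $\lambda Q^{-s}\le e^{3\eta s}p^*(G)$. So $(p/p_0)^m$ grows exponentially, and Lemma~\ref{lem:second} gives (i).

\medskip
\textbf{Proof of (ii)}:

Let $\cB$ consist of the patterns that map a slot onto a non-edge. Each position lies in at most $k$ slots, so Lemma~\ref{lem:local} applies with $N=k$ and $\beta=1/(12k)$. Hence the uniform measure $\nu$ on Hamilton orderings satisfies
\begin{equation}\label{eq:unif}
\nu(\pi|_I=f)\le e^{i/3}\,\frac{(n-i)!}{n!},\qquad i=|I|.
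\end{equation}
The case $i=n$ shows that $\rho\ge e^{-1/3}$. Put $Q=Z^{1/n}=\rho\,(n!)^{1/n}$. For $i\le n/2$, \eqref{eq:bal} follows from \eqref{eq:unif} and \eqref{eq:fact}. For $i>n/2$, \eqref{eq:fact} gives
$$\nu(\pi|_I=f)\le\frac{(n-i)!}{\rho^nn!}\le Q^{-i}\rho^{-(n-i)}e^{-2(n-i)/3}\le Q^{-i}e^{-(n-i)/3}.$$
So $\nu$ is $Q$-balanced. By \eqref{eq:Z} we have $(p/p_0)^m=2m\E(X)$, and Lemma~\ref{lem:second} gives (ii).

\medskip
\textbf{Proof of (iii)}:

We construct a host with a small set $S$ such that nearly every Hamilton cycle has a long segment inside $S$, while $G_p$ has no path of that length inside $S$.

Assume $\e<1$. Fix $0<x<y<1$ with $\log(1/x)\le\e/4$, and then $\delta\in(0.5,0.6)$ with $\delta(1+y)<1$. Put $\gamma=(\delta-1/2)/2$. For a finite subset $T$ of $\Z$ or of $\Z_n$, let $\mix(T)$ be the number of intervals of length $k$ that meet both $T$ and its complement. Let $w_u(T)=u^{|T|}\delta^{\mix(T)}$.

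Call a nonempty finite $T\subseteq\Z$ a \emph{cluster} if its successive elements differ by less than $k$. If a cluster consists of maximal intervals of lengths $i_1,\dots,i_h$, separated by gaps of lengths $g_1,\dots,g_{h-1}$, then
$$\mix(T)=k-1+\sum_j\min\{i_j,k-1\}+\sum_jg_j.$$
So the clusters with a given least element have total $w_y$-weight at most
$$\kappa=\delta^{k-1}\sum_{h\ge1}R^h\Big(\frac\delta{1-\delta}\Big)^{h-1},\qquad\text{where }R=\sum_{i\ge1}y^i\delta^{\min\{i,k-1\}}.$$
As $k\to\infty$ we have $R\to y\delta/(1-y\delta)$. This is less than $(1-\delta)/\delta$ because $\delta(1+y)<1$. Hence $\kappa=O(\delta^k)$ as $k\to\infty$. Put $\zeta=2\kappa/\log(y/x)$. Since $\delta<e^{-1/2}$, for all large $k$ we have $\kappa<\e/12$ and $6\zeta\le e^{-k/2}$. Fix such a $k$.

The weight of a set is the product of the weights of its maximal clusters, so
\begin{equation}\label{eq:cluster}
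\sum_{T\subseteq[N]}w_x(T)\le\sum_{T\subseteq[N]}w_y(T)\le e^{\kappa N}.
\end{equation}
If we count only intervals contained in $[N]$, or close $[N]$ into a cycle, then each weight grows by a factor of at most $\delta^{-2k}$.

Choose $T\subseteq\Z_n$ with probability proportional to $w_x(T)$. Since $w_x(\emptyset)=1$, \eqref{eq:cluster} gives
$$\Pr(|T|>\zeta n)\le(x/y)^{\zeta n}\delta^{-2k}e^{\kappa n}=o(1).$$
Let $b=\lceil2\log n\rceil$ and let $J$ be an interval of length $b$. By \eqref{eq:cluster} again, conditionally on any value of $T\setminus J$, the probability that $J\subseteq T$ is at least $\delta^{4k}(xe^{-\kappa})^b\ge n^{-2\e/3}$. Considering $\lfloor n/b\rfloor$ disjoint intervals, we see that $T$ contains no interval of length $b$ with probability at most $\xi=\exp(-2n^{1-\e})$. Consequently there is $j\le\zeta n$ for which this event has probability at most $2\xi$ given $|T|=j$.

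Fix $S\subseteq V$ of size $j$. Let $G$ contain all $k$-subsets of $S$ and of $V\setminus S$, and each other $k$-set independently with probability $\delta$. An ordering $\pi$ is a Hamilton ordering with probability $\delta^{\mix(\pi^{-1}(S))}$. So if $Z'$ counts the Hamilton orderings without $b$ consecutive vertices in $S$, then
$$\E(Z')\le2\xi\E(Z)\qquad\text{and}\qquad\E(Z)\ge\delta^nn!.$$
Let $\mathcal D$ be the event that $\delta_{k-1}(G)\ge(1/2+\gamma)n$ and $Z\ge\E(Z)/4$. By the Chernoff bound, the codegree condition holds \whp, even conditionally on the presence of any given cycle. Hence $\E(Z1_{\mathcal D})\ge\E(Z)/2$. We can therefore fix a $G$ that satisfies $\mathcal D$ and has $Z'\le4\xi Z$.

For this $G$, choose $p$ with $\E(X)=\exp(n^{1-\e})$. As $Z\ge\delta^nn!/4$, we have $p\le(1+o(1))e/(\delta n)\le6/n$. The expected number of tight Hamilton cycles of $G_p$ without $b$ consecutive vertices in $S$ is at most $4\xi\E(X)=o(1)$. The expected number of tight paths of $G_p$ on $b$ vertices of $S$ is at most
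$$(\zeta n)^b(6/n)^{b-k+1}\le n^{k-1}(6\zeta)^b\le1/n.$$
So $X=0$ \whp, which proves (iii).

\section{Proof of Lemma~\ref{lem:second}}\label{sec:second}
By monotonicity we may assume that $p_0\le p\le2p_0$. Put $\tau=p_0/p$, so that $n\tau^m\to0$. Let $C'$ be the cycle given by a random ordering from the balanced measure. Fix a Hamilton $\ell$-cycle $C$, and for $F\subseteq C$ let
$$w(F)=p^{-|F|}\,\Pr(F\subseteq C').$$
We first estimate $\sum_Fw(F)$, adapting the calculations of \cite{DF,NS,Chin}.

Suppose that $F$ has $b\ge1$ edges and covers $v$ vertices. If $F\ne C$, it consists of $r$ \emph{runs} of consecutive edges of $C$, separated by $r$ \emph{gaps} of missing edges. For $F=C$ put $r=0$. A gap of $j$ edges leaves $\max\{js-\ell,0\}$ vertices uncovered. Call it \emph{closed} if $js<\ell$, so that the edges on either side overlap, and \emph{open} otherwise. Let $a$ be the number of open gaps, and let $g\ge r-a$ be the number of edges in closed gaps. Then $F$ has $a^+=\max\{a,1\}$ components, and
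$$v=s(b+g)+\ell a.$$

If the cycle of $\pi$ contains $F$, then $\pi^{-1}$ restricts to an injection $V(F)\to\Z_n$ that maps edges to slots. We count such injections. Two slots share exactly $\ell$ positions only if they are consecutive. So the slots of a run, or of $C$, are determined by the slot of one edge and a direction. That slot can be chosen in at most $m$ ways for the first run of a component, and in at most $2k$ ways for each later run.

Once the slots are chosen, the injection is determined up to permuting vertices that lie in exactly the same edges of $F$. The vertices in the first or last edge of a run contribute a factor of at most $(k!)^{2r}$. Every other vertex of $F$ has all its $C$-edges in $F$. The first $s$ vertices of each edge of $C$ fall into classes of sizes $t$ and $s-t$ according to the $C$-edges containing them, so these other vertices contribute at most $\lambda^b$.

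The image of each injection is a union of at most $a^+$ intervals. Thus \eqref{eq:bal} gives, for a constant $K_1\ge1$,
\begin{equation}\label{eq:w0}
\Pr(F\subseteq C')\le K_1^{r+1}m^{a^+}\lambda^bQ^{-v}e^{-\min\{v,n-v\}/3}.
\end{equation}
When $a\ge1$ we use $v\ge sb+(r-a)+\ell a$ and $Q=\Theta(n)$ to obtain, for a constant $K_2$,
\begin{equation}\label{eq:w}
w(F)\le\tau^b\Big(\frac{K_2}n\Big)^rn^{-(\ell-2)a}e^{-\min\{v,n-v\}/3}.
\end{equation}
A run is determined by its first edge and its length. So for all constants $K,c>0$,
\begin{equation}\label{eq:runs}
\sum_{\emptyset\ne F\subsetneq C}\Big(\frac Kn\Big)^re^{-cb}\le\exp\Big(\frac{Km}n\sum_{j\ge1}e^{-cj}\Big)=O(1).
\end{equation}
Counting gaps instead of runs gives the same bound with $m-b$ in place of $b$.

\smallskip
\emph{Case 1: $a=0$.} Here $v=n$ and $r\le g=m-b$, so \eqref{eq:w0} gives $w(F)\le K_1m\tau^m(K_1p)^g$. As $p=O(1/n)$, these $F$ contribute at most $K_1m\tau^m(1+K_1p)^m=o(1)$.

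\smallskip
\emph{Case 2: $a\ge1$ and $v>n/2$.} Here $n-v\ge m-b-\ell r$ and $b\ge n/(2k)$. By \eqref{eq:w} and the gap version of \eqref{eq:runs}, these $F$ contribute $O(\tau^{n/(2k)})=o(1)$.

\smallskip
\emph{Case 3: $a\ge1$ and $v\le n/2$.} Here $\min\{v,n-v\}\ge b$. By \eqref{eq:w} and \eqref{eq:runs}, these $F$ contribute $O(n^{2-\ell})$, and those with $b>B$ contribute $O(e^{-B/6})$, uniformly in $B$. For fixed $B$ there are $O(n^a)$ sets $F$ with $a$ components and $b\le B$. Hence those with $b\le B$ and $r>a$ contribute $O(1/n)$.

\smallskip
From now on let $C$ be random, an independent copy of $C'$. For $H\subseteq G$ put $Y(H)=p^{-m}\Pr(C'\subseteq H)$. Then $\E(Y(G_p))=1$.

\medskip
\textbf{The case $\ell\ge3$}:

The three cases above, together with $w(\emptyset)=1$, give
$$\E(Y(G_p)^2)=\E\big(p^{-|C\cap C'|}\big)\le\max_C\sum_{F\subseteq C}w(F)\le1+o(1).$$
By Chebyshev's inequality $Y(G_p)>0$ \whp, and then $G_p$ is $\ell$-Hamiltonian.

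\medskip
\textbf{The case $\ell=2$}:

We show that $G_p$ can be completed by adding random short paths, and then that a tiny increase in $p$ does at least as well. A \emph{short path} is the edge set of a path in $K_n^{(k)}$ (with overlap $\ell=2$) having between $1$ and $B$ edges. Select each short path $P$ independently with probability $1-\exp(-yp^{|P|}/n)$, and let $R_y$ be the union of the selected paths.

\begin{lemma}\label{lem:sprinkle}
Let $k\ge3$ and $p=\Theta(n^{2-k})$, and fix $B,y_0,\eta>0$. There is a constant $A$ such that, for large $n$ and every increasing family $\cA$ of $k$-graphs on $V$,
$$\Pr\big(H^{(k)}_{n,p}\cup R_{y_0}\in\cA\big)\le\Pr\big(H^{(k)}_{n,pe^{A/n}}\in\cA\big)+\eta.$$
\end{lemma}

We first finish the proof of Lemma~\ref{lem:second}. The opening step is the fragmentation argument of \cite{FKNP,KNP}, in the planted form of \cite{MNSZ}.

Fix $\eta>0$. Call $F\subseteq C$ \emph{simple} if it is empty, or has at most $B$ edges and no closed gap. The components of a simple set are short paths. By the three cases we can fix $B$ so that, for every $C$, the sets that are not simple have total weight at most $\eta^2$.

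The law of $G_p\cup C$ has density $Y$ with respect to that of $G_p$. Hence $\Pr(Y(G_p\cup C)\le\eta)\le\eta$. The cycles $C'$ for which $C\cap C'$ is not simple contribute at most $\eta^2$ to the expectation of $Y(G_p\cup C)$. By Markov's inequality, with probability at least $1-2\eta$ there is a cycle $C'\subseteq G_p\cup C$ for which $F=C\cap C'$ is simple. In that event $G_p\cup F$ is $2$-Hamiltonian.

Call $H\subseteq G$ \emph{good} if, with probability at least $1/2$, the cycle $C$ has a simple subset $F$ for which $H\cup F$ is $2$-Hamiltonian. We have shown that $G_p$ is good with probability at least $1-4\eta$. Fix a good $H$, condition $C$ on the existence of such an $F$, choose one, and let $\cF$ be its set of components. For every nonempty set $\cS$ of short paths, \eqref{eq:w} gives
$$\Pr(\cS\subseteq\cF)\le2\prod_{P\in\cS}\frac{K_2p^{|P|}}n.$$
Let $q_P\ge y_0p^{|P|}/(2n)$ be the probability that $P$ is selected for $R_{y_0}$, and put
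$$Y'=\sum_{\cS}\Pr(\cF=\cS)\prod_{P\in\cS}\frac{1_{\{P\text{ is selected}\}}}{q_P}.$$
Then $\E(Y')=1$. Since $|\cF|\le B$, summing over the possible intersections of two independent copies of $\cF$ gives
$$\E(Y'^2)\le1+2\big((1+2K_2/y_0)^B-1\big)\le1+\eta$$
for a large constant $y_0$. So $H\cup(R_{y_0}\cap G)$ is $2$-Hamiltonian with probability at least $1-\eta$.

Apply Lemma~\ref{lem:sprinkle} to the family of $k$-graphs whose intersection with $G$ is $2$-Hamiltonian. It shows that, for some constant $A$, the $k$-graph $G_{pe^{A/n}}$ is $2$-Hamiltonian with probability at least $1-6\eta$. Finally, let $\omega=(p/p_0)^m/n$ and $p_1=p\,\omega^{-1/(2m)}$. Then $(p_1/p_0)^m/n=\sqrt\omega\to\infty$, so the conclusion just obtained holds with $p_1$ in place of $p$. For every fixed $A$ we have $p_1e^{A/n}\le p$ when $n$ is large. Since $\eta$ was arbitrary, Lemma~\ref{lem:second} follows.

\begin{proof}[Proof of Lemma~\ref{lem:sprinkle}]
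We compare two partial derivatives, in the manner of Aizenman and Grimmett \cite{AG}. For $0\le x\le n/2$ let $q=pe^{x/n}\in[p,2p]$ and $H=H^{(k)}_{n,q}$, and put $\Phi(x,y)=\Pr(H\cup R_y\in\cA)$. Let $f(H)=\Pr(H\cup R_y\in\cA\mid H)$. This is an increasing function with values in $[0,1]$. For a $k$-set $S$ and any function $h$ of $H$, write $D_Sh=h(H\cup\{S\})-h(H\setminus\{S\})$. By Russo's formula,
$$\partial_x\Phi=\frac qn\sum_S\E(D_Sf),\qquad\partial_y\Phi=\frac1n\sum_Pp^{|P|}\,\E\big(f(H\cup P)-f(H)\big).$$
All implied constants below are uniform in $x$, $y$ and $\cA$.

Let $N_S$ count the sequences $S_1,\dots,S_i$ of distinct $k$-sets with $1\le i\le B$, $S_i=S$ and $S_1,\dots,S_{i-1}\in H$, in which consecutive sets share exactly two vertices. It does not depend on whether $S\in H$.

In $\partial_y\Phi$, add the edges $S_1,\dots,S_b$ of $P$ one at a time, in order along the path. The expected increase of $f$ at step $i$ is at most $q^{1-i}\,\E(1_{\{S_1,\dots,S_{i-1}\in H\}}D_{S_i}f)$. A given $S_1,\dots,S_i$ extends to a path with $b$ edges in $O(n^{(k-2)(b-i)})=O(p^{i-b})$ ways. Hence, for a constant $K$,
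\begin{equation}\label{eq:dy}
\partial_y\Phi\le\frac{Kq}n\sum_S\E(N_SD_Sf).
\end{equation}

Next, $\E(N_S^5)=O(1)$. Indeed, the sets other than $S$ in five such sequences form a family of $j\le5B$ edges of $H$, which can be listed so that each shares two vertices with $S$ or with an earlier one. There are $O(n^{(k-2)j})$ such families. Each is present with probability $q^j$ and arises from $O(1)$ quintuples.

Put $u_S=N_S^2$ and $U=\sum_Su_S(1_{\{S\in H\}}-q)$. Conditioning on all $k$-sets other than $S$ and $S'$ in each term, we get
\begin{align*}
\E(U^2)&=q(1-q)\sum_S\E(u_S^2)+q^2(1-q)^2\sum_{S\ne S'}\E\big((D_{S'}u_S)(D_Su_{S'})\big)\\
&\le q\sum_S\E\Big(u_S^2+\sum_{S'\in H}(D_{S'}u_S)^2\Big).
\end{align*}
At most $BN_S$ edges $S'\in H$ have $D_{S'}u_S\ne0$, and for these $0\le D_{S'}u_S\le N_S^2$. Therefore $\E(U^2)=O(qn^k)=O(n^2)$, and so
$$\frac qn\sum_S\E(N_S^2D_Sf)=\frac{\E(Uf)}{(1-q)n}=O(1).$$
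For any $M>0$ we have $N_S\le M+N_S^2/M$. Since $D_Sf\ge0$, \eqref{eq:dy} now gives
$$\partial_y\Phi\le KM\,\partial_x\Phi+K'/M,$$
where $K'$ does not depend on $M$. Integrating along the line $x=KM(y_0-y)$ yields $\Phi(0,y_0)\le\Phi(KMy_0,0)+K'y_0/M$. Take $M=K'y_0/\eta$ and $A=KMy_0$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:local} and~\ref{lem:rich}}\label{sec:rich}
\begin{proof}[Proof of Lemma~\ref{lem:local}]
For $\cS\subseteq\cB$ let $\overline\cS$ be the event that no member of $\cS$ occurs. Lu and Sz\'ekely \cite{LS} proved that $\Pr(A\mid\overline\cS)\le\Pr(A)$ if $\Pr(\overline\cS)>0$ and the pattern $A$ shares no position and no vertex with a member of $\cS$.

We show by induction on $|\cS|$ that $\Pr(\overline\cS)>0$ and $\Pr(A\mid\overline\cS)\le e^{8\beta i}\Pr(A)$ for every pattern $A$ of size $i$. Since $e^{8\beta N}<2$, the induction hypothesis gives $\Pr(B\mid\overline{\cS'})\le2\Pr(B)\le1/6$ for all $B\in\cB$ and $\cS'\subsetneq\cS$. In particular $\Pr(\overline\cS)>0$. Let $\cS_1$ consist of the members of $\cS$ that share a position or a vertex with $A$, and let $\cS_2=\cS\setminus\cS_1$. Then $\sum_{B\in\cS_1}\Pr(B)\le2\beta i$, and
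\[
\Pr(A\mid\overline\cS)\le\frac{\Pr(A\mid\overline{\cS_2})}{\Pr(\overline{\cS_1}\mid\overline{\cS_2})}\le\Pr(A)\prod_{B\in\cS_1}\frac1{1-2\Pr(B)}\le e^{8\beta i}\Pr(A).\qedhere
\]
\end{proof}

Lemma~\ref{lem:rich} rests on two further statements. The first says that allowing a slot to be a non-edge increases the number of orderings by at most a constant factor.

\begin{lemma}\label{lem:repair}
For every $\gamma>0$ there is $K>1$ such that the following holds for all large $N\equiv\ell\pmod s$. Let $H$ be a $k$-graph on $N$ vertices with $\delta_{k-1}(H)\ge(\delta_{k,\ell}+\gamma)N$, and fix disjoint ends. For a set $D$ of slots, let $\Omega(D)$ be the set of orderings with these ends that map every slot outside $D$ to an edge. Then $|\Omega(D)|\le K^{|D|}|\Omega(\emptyset)|$.
\end{lemma}

The second compares $V$ with a random sample. Fix $r\ge2$ and $\theta\in(0,1)$, and let $f:V^r\to[\theta,1]$. Given $U\subseteq V$ of size $u$, cut a uniformly random ordering of $U$ into consecutive \emph{blocks} $B_1,\dots,B_{\lfloor u/r\rfloor}$ of length $r$, followed by fewer than $r$ vertices. Put
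$$z_f(U)=\E\Big(\prod_jf(B_j)\Big),\qquad\phi_f(U)=\frac1u\log z_f(U).$$

\begin{lemma}\label{lem:sample}
For all $r$, $\theta$ and $\eta>0$ there is $c>0$ such that the following holds when $N$ is large and $n$ is large in terms of $N$. For all $f:V^r\to[\theta,1]$ and $v\in V$, a uniformly random $N$-set $W$ containing $v$ satisfies $\phi_f(W)\ge\phi_f(V)-\eta$ with probability at least $1-e^{-cN}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rich}]
Take $K$ from Lemma~\ref{lem:repair} with $\gamma/2$ in place of $\gamma$. Choose a multiple $r\ge k$ of $s$ with $(2K^k)^{1/r}\le e^{\eta/3}$, and put $\theta=K^{-r}$. Let $f$ equal $1$ on those $r$-tuples that map every slot contained in $[r]$ to an edge of $G$, and $\theta$ on all others. Every block of a Hamilton ordering has $f=1$, so $z_f(V)\ge\rho^n$.

Let $W$ be a random $N$-set containing $v$. By Lemma~\ref{lem:sample}, and by Hoeffding's inequality with a union bound over the $(k-1)$-subsets of $W$, with probability at least $1-N^{-2}$ we have
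$$z_f(W)\ge(\rho e^{-\eta/3})^N\qquad\text{and}\qquad\delta_{k-1}(G[W])\ge(\delta_{k,\ell}+\gamma/2)N.$$
We claim that such a $W$ is $\eta$-rich. Fix ends, and let $\alpha$ be the proportion of paths among the orderings with these ends. By at most $2\ell$ transpositions we can move the prescribed vertices into place. This turns a uniform ordering into a uniform ordering with these ends, and it changes at most $4\ell$ blocks.

At most $kN/r+r$ slots are not contained in a block. So by Lemma~\ref{lem:repair}, the orderings with these ends in which $f=\theta$ on exactly a given set of $j$ blocks make up a proportion of at most $\alpha K^{rj+kN/r+r}$. Summing over the sets of blocks,
$$z_f(W)\le\theta^{-4\ell}\alpha K^{kN/r+r}(1+\theta K^r)^{N/r}\le\alpha K^{(4\ell+1)r}e^{\eta N/3}.$$
For large $N$ this gives $\alpha\ge(\rho e^{-\eta})^N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
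Write $\delta=\delta_{k,\ell}$. We use the following result \cite[Lemma~2.6]{MP}: for every $\gamma'>0$ and all large $N'\equiv\ell\pmod s$, a $k$-graph on $N'$ vertices with minimum codegree at least $(\delta+\gamma')N'$ has a spanning path with any prescribed disjoint ends.

Let $L$ be a large constant, and let $N$ be large in terms of $L$. Form windows in $[N]$ from groups of between $L$ and $2L$ consecutive slots, as in Section~\ref{sec:main}. There are at most $N/L$ windows. Fix a slot $d\in D$, and let $J_0$ be the window of its group. It suffices to show that $|\Omega(D)|\le K|\Omega(D\setminus\{d\})|$.

Fix $\sigma\in\Omega(D)$, and choose windows $J_1,\dots,J_L$ independently and uniformly. Put
$$R=\bigcup_{i=0}^L\sigma(J_i^\circ),\qquad R^+=\bigcup_{i=0}^L\sigma(J_i).$$
A \emph{neighbour} of a $(k-1)$-set is a vertex that completes it to an edge. Call the choice \emph{useful} if $J_0,\dots,J_L$ are distinct and every $(k-1)$-set $T\subseteq R^+$ has at least $(\delta+\gamma/2)|R|$ neighbours in $R$.

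We claim that at least half of the choices are useful. Let $\psi_T(J)$ be the number of neighbours of $T$ in $\sigma(J^\circ)$, minus $(\delta+\gamma/2)|J^\circ|$. Then $|\psi_T(J)|\le2kL$ and
$$\sum_J\psi_T(J)\ge\gamma N/2-2\ell N/L\ge\gamma N/4.$$
So $\psi_T$ has mean at least $\gamma L/4$ on a random window. Describe a set $T\subseteq R^+$ by giving, for each of its vertices, an index $i$ and a place within $J_i$. There are $O(L^{2k})$ descriptions. Fix one, and condition on the at most $k-1$ windows that it mentions. This determines $T$, and Hoeffding's inequality for the remaining windows shows that $\sum_{i=0}^L\psi_T(J_i)<0$ with probability $e^{-\Omega(L)}$. The windows are distinct with probability tending to $1$ as $N\to\infty$. A union bound proves the claim.

Given a useful choice, redistribute $R$ uniformly at random over the interiors of $J_0,\dots,J_L$. By Hoeffding's inequality and a union bound, there is an outcome in which every $(k-1)$-subset of $R^+$ has at least $(\delta+\gamma/4)|J_i|$ neighbours in the interior of each $J_i$. By the quoted result we can then reorder each of these interiors so that its window becomes a path. The ends and the slots of all other groups are unaffected. We obtain $\sigma'\in\Omega(D\setminus\{d\})$ that agrees with $\sigma$ outside $J_0\cup\dots\cup J_L$.

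Given $\sigma'$ and $J_1,\dots,J_L$, there are at most $(2kL(L+1))!$ possibilities for $\sigma$. Double counting gives the required inequality with $K=2\,(2kL(L+1))!$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
For $h:V^r\to\mathbb R$ and $U\subseteq V$, the cut norm on $U$ is
$$\|h\|_U=|U|^{-r}\max_{S_1,\dots,S_r\subseteq U}\Big|\sum_{x\in S_1\times\dots\times S_r}h(x)\Big|.$$
We use two known facts.
\begin{enumerate}[(a)]
\item (Frieze and Kannan \cite{FK}.) For all $r$ and $\xi>0$ there is $T$ such that, for every $f:V^r\to[0,1]$, the set $V$ has a partition into at most $T$ classes with $\|f-g\|_V\le\xi$. Here $g$ is obtained by averaging $f$ over each product of $r$ classes.
\item (Alon, Fernandez de la Vega, Kannan and Karpinski \cite{AFKK}.) For all $r$ and $\zeta>0$ there is $\xi>0$ such that the following holds when $N$ is large and $n$ is large in terms of $N$. If $h:V^r\to[-1,1]$ and $\|h\|_V\le\xi$, then $\|h\|_W\le\zeta$ for at least three quarters of the $N$-sets $W$.
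\end{enumerate}

\emph{Step 1: continuity.} We show that for $f,g:V^r\to[\theta,1]$, fixed $\beta\in(0,1)$ and $|U|=u$,
\begin{equation}\label{eq:cont}
|\phi_f(U)-\phi_g(U)|\le\beta\log(1/\theta)+\frac{\|f-g\|_U}{\theta\beta^r}+O(1/u).
\end{equation}
In $z_f$ and $z_g$, keep only the factors of the first $\lfloor(1-\beta)u/r\rfloor$ blocks. This increases each of $\log z_f$ and $\log z_g$ by an amount between $0$ and $(\beta u+1)\log(1/\theta)$. Now replace $f$ by $g$ in the remaining factors, one at a time. Given all the other retained blocks, the current block is a uniformly random tuple of distinct vertices from a set of size at least $\beta u$. The conditional means of $f$ and $g$ on it are both at least $\theta$, and they differ by at most $\beta^{-r}\|f-g\|_U+O(1/u)$. So each replacement changes the logarithm by at most $\theta^{-1}\beta^{-r}\|f-g\|_U+O(1/u)$. This proves \eqref{eq:cont}.

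Choose $\beta$ and then $\zeta$ so that $\beta\log(1/\theta)+\zeta/(\theta\beta^r)\le\eta/8$. Take $\xi\le\zeta$ from (b), and take the classes $V_i$ and the function $g$ from (a). Note that $\theta\le g\le1$.

\smallskip
\emph{Step 2: the function $g$.} The \emph{type} of a block is the sequence of classes of its vertices, and $g$ depends only on the type. Let $\alpha_U=(|U\cap V_i|/u)_i$. Call a distribution $q$ on types \emph{feasible for $U$} if it is the empirical distribution of the types of $\lfloor u/r\rfloor$ disjoint blocks in $U$. Write $\mathsf H$ for entropy.

A random ordering of $U$ gives a uniformly random one of $\exp(u\mathsf H(\alpha_U)+O(\log u))$ sequences of classes. Each feasible $q$ arises from $\exp(u\mathsf H(q)/r+O(\log u))$ of them, and there are only polynomially many $q$. Hence
\begin{equation}\label{eq:types}
\phi_g(U)=\frac1r\max_{q\text{ feasible}}\Big(\mathsf H(q)+\sum_\tau q_\tau\log g(\tau)\Big)-\mathsf H(\alpha_U)+O\Big(\frac{\log u}u\Big).
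\end{equation}
Suppose that $|W|=N$ and $\|\alpha_W-\alpha_V\|_\infty\le N^{-1/3}$. If $q$ is feasible for $V$, then $W$ has enough vertices in each class to form $\max\{0,\lfloor q_\tau N/r-2N^{2/3}\rfloor\}$ disjoint blocks of type $\tau$, simultaneously for all $\tau$. Forming the remaining blocks arbitrarily gives a distribution that is feasible for $W$ and within $O(N^{-1/3})$ of $q$. By \eqref{eq:types} and the uniform continuity of entropy, $\phi_g(W)\ge\phi_g(V)-\eta/8$ for large $N$.

\smallskip
\emph{Step 3: concentration.} Let $W$ be a uniformly random $N$-set. By (b) and Chebyshev's inequality, with probability at least $1/2$ we have both $\|f-g\|_W\le\zeta$ and $\|\alpha_W-\alpha_V\|_\infty\le N^{-1/3}$. In that event, Step 2 and \eqref{eq:cont}, applied to both $W$ and $V$, give $\phi_f(W)\ge\phi_f(V)-\eta/2$.

Exchanging one vertex of $W$ for another changes $\log z_f(W)$ by at most $\log(1/\theta)$. By Azuma's inequality, $\phi_f(W)$ is therefore within $\eta/8$ of its mean with probability $1-e^{-\Omega(N)}$. It follows that $\phi_f(W)\ge\phi_f(V)-3\eta/4$ with probability $1-e^{-\Omega(N)}$. Finally, at most one exchange turns a uniform $N$-set into a uniform $N$-set containing $v$, and this changes $\phi_f$ by $O(1/N)$.
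\end{proof}

\section{Concluding Remarks}
The table lists conditions under which $G_p$ is $\ell$-Hamiltonian \whp, for $k>\ell\ge2$.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
Host $G$ & Condition on $p$ & Reference\\
\hline\hline
$K_n^{(k)}$ & $p\ge(1+\e)\lambda e^s/n^s$ & \cite{DF,NS}\\ \hline
$K_n^{(k)}$ & $\E(X)\to\infty$ & \cite{Chin}\\ \hline
$\delta_{k-1}(G)\ge(\delta_{k,\ell}+\gamma)n$ & $pn^s\to\infty$ & \cite{KMP,JLS}\\ \hline\hline
$\delta_{k-1}(G)\ge(\delta_{k,\ell}+\gamma)n$ & $p\ge(1+\e)p^*(G)$ & Theorem~\ref{thm:main}(i)\\ \hline
$\delta_{k-1}(G)\ge\delta n$, $\delta>1/2$ & $p\ge(1+\e)\lambda e^s/(\delta n^s)$ & Corollary~\ref{cor}\\ \hline
$\delta_1(G)\ge(1-\frac1{12k^2})\binom{n-1}{k-1}$ & $\E(X)\to\infty$ & Theorem~\ref{thm:main}(ii)\\ \hline
\end{tabular}
\end{center}

Several questions remain.
\begin{enumerate}[(1)]
\item Can $\e$ in Theorem~\ref{thm:main}(i) be replaced by $n^{-c}$ for some $c=c(k,\gamma)>0$? By part (iii), $c$ cannot be an absolute constant.
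\item What is the least minimum codegree for which $\E(X)\to\infty$ suffices? Does the behaviour in part (iii) already occur for $k=3$?
\item Do the limit laws of \cite{Chin} have analogues for the hosts in part (ii)?
\item What is the best constant in Corollary~\ref{cor} when $\delta_{k,\ell}<\delta\le1/2$? By part (i), this is equivalent to finding the minimum of $\Psi(G)$ up to a factor $e^{o(n)}$.
\item Does part (i) hold under every minimum $d$-degree condition that exceeds the corresponding Dirac threshold by $\gamma n^{k-d}$?
\end{enumerate}

\end{document}
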